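\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deft}{Definition}[section]
\newtheorem{rek}{Remark}[section]
\newtheorem{exam}{Example}[section]
\DeclareMathOperator{\init}{in}
\newcommand{\R}{\mathbb R}

\title{A short proof of the comparison theorem\\ for key polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Key polynomials were invented by S. MacLane \cite{ML} in 1936 in order to list the extensions to $K[x]$ of a discrete rank one valuation $\nu$ of a field $K$. An extension $\mu$ is approximated from below by simpler valuations, and each key polynomial records the first place where the current approximation fails.

When $\nu$ is not discrete, infinitely many key polynomials of one degree may have to be followed by a limit key polynomial. Two theories provide for this. That of M. Vaqui\'e \cite{V0}, \cite{V} is axiomatic, and arranges the approximations in admitted families. That of F. J. Herrera Govantes, M. A. Olalla Acosta and M. Spivakovsky \cite{HOS} assumes that $\nu$ has rank one and gives each key polynomial by a formula in the earlier ones; at a limit, this formula is a generalized Artin--Schreier polynomial. We will speak of \textbf{Vaqui\'e} and \textbf{HOS} key polynomials.

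W. Mahboub \cite{Ma} showed that the two theories agree. This paper gives a short, self-contained proof of his results, which are as follows.
\begin{enumerate}
\item Each HOS key polynomial after the first is a Vaqui\'e key polynomial, ordinary or limit, for the truncations of $\mu$ which precede it (Proposition \ref{key}).
\item The truncations attached to a complete set of HOS key polynomials give rise to an admitted family (Theorem \ref{toV}).
\end{enumerate}
Conversely, the key polynomials of an admitted family satisfy recursive formulae (Proposition \ref{formulae}). A cofinal part of them can be turned into a set of HOS key polynomials, which is complete if the family converges to $\mu$ (Theorem \ref{toHOS}).

The proof in \cite{Ma} rests on the structure theory of both sides, notably on \cite[Theorem 3.5]{V0} and \cite[Proposition 55]{HOS}, which supply the Artin--Schreier form. The later comparison theorems of \cite{DMS}, \cite{N}, \cite{A}, \cite{MB} concern abstract key polynomials, which are defined by means of derivatives with respect to $x$. The Artin--Schreier form goes back to Kaplansky \cite{K} for sequences of linear polynomials, and was proved again in general in \cite{HMOS} and \cite{MN}. The simplest proof known to us is that of Novacoski and Spivakovsky \cite{NS}. It uses the theory of abstract key polynomials and an auxiliary theory of fixed polynomials, and it refers to \cite{MN} for the fact that the expansion is monic.

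Our proof has two ingredients. First, both kinds of key polynomials are monic polynomials of least degree on which all the earlier approximations fail, and what we need about such polynomials follows from one Euclidean division. Second, the single estimate (\ref{main}) yields the exponents, the leading coefficient and the values of the coefficients in the Artin--Schreier form. An ordinary induction on the degree then replaces the use of Zorn's lemma in \cite{Ma}.

Several ideas are borrowed. Lemma \ref{division} is the classical argument of MacLane and Vaqui\'e (cf.\ \cite[Th\'eor\`eme 1.15]{V}). For Lemma \ref{trunc}, compare \cite{DMS} and \cite{Le}. In Proposition \ref{limit}, the Taylor expansion with respect to a well chosen key polynomial comes from \cite{K} and \cite{NS}, while the normalization by a B\'ezout identity and a version of (\ref{gap}) appear in \cite{MN}. The contribution here is to combine them so that none of the surrounding theory is needed.

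Read literally, the statements of \cite{Ma} need a few corrections. At a limit index, ``key polynomial'' must mean ``limit key polynomial''. Steps which keep the degree cannot be required to be homogeneous, and they are not homogeneous in the proofs of \cite{Ma}. A strict inequality must be made weak, and the last index of a non-convergent family needs an exception. Finally, if $\mu$ has higher rank, a limit of unbounded values need not have the Artin--Schreier form. In \S\ref{examples} we show that each of these corrections is forced.

\medskip
\noindent\textbf{Notation.} We fix a valuation $\nu$ of $K$ with value group $0\ne\Gamma\subset\R$, and an extension $\mu$ to $K[x]$, of any rank. All valuations of $K[x]$ extend $\nu$ and are finite on non-zero polynomials. A value $\beta$ is \textbf{real} if $\Gamma+\mathbb Z\beta$ is archimedean; we then regard it as a real number. We write $p$ for the residue characteristic of $\nu$ if it is positive, and $p=1$ otherwise. The graded algebras of $\nu$ and $\mu$ are $G_\nu\subset G_\mu$, and $\init f\in G_\mu$ is the initial form of $f$. For $Q$ monic and non-constant, the $Q$-\textbf{expansion} of $f$ is $f=\sum f_kQ^k$ with $\deg f_k<\deg Q$.

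\section{Vaqui\'e key polynomials: a review of the definitions.}

Let $\rho$ be a valuation of $K[x]$ and $f\neq0$. We write $f\sim_\rho g$ if $\rho(f-g)>\rho(f)$, and we say that $\phi$ $\rho$-\textbf{divides} $f$ if $f\sim_\rho q\phi$ for some $q\in K[x]$.

\begin{deft}
A monic polynomial $\phi$ is a \textbf{key polynomial} for $\rho$ if it $\rho$-divides no polynomial of smaller degree, and $\rho$-divides a product only when it $\rho$-divides one of the factors. For $\gamma>\rho(\phi)$, the \textbf{augmented valuation} $[\rho;\phi,\gamma]$ is given on $\phi$-expansions by $f\mapsto\min_k\{\rho(f_k)+k\gamma\}$.

For an increasing family $(\rho_j)$ without last element, \textbf{limit key polynomials} and \textbf{limit augmented valuations} are defined in the same way. One replaces ``$\rho$-divides'' by ``$\rho_j$-divides for all large $j$'' and $\rho(f_k)$ by the eventual value of $\rho_j(f_k)$, and takes $\gamma>\rho_j(\phi)$ for all $j$.
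\end{deft}

Let $I$ be the ordered union of a finite or infinite sequence of totally ordered sets $B^{(t)}\cup A^{(t)}$. Here $B^{(t)}=\{1^{(t)},2^{(t)},\dots\}$ precedes $A^{(t)}$, and $A^{(t)}$ may be empty only for the last $t$. If $A^{(t)}\ne\emptyset$, then $B^{(t)}$ has a last element $n^{(t)}$ and $A^{(t)}$ has none.

\begin{deft}
Let $F=(\mu_i)_{i\in I}$ be an increasing family of valuations of $K[x]$, given with monic polynomials $\phi_i$. As in \cite{Ma}, put $\gamma_i=\mu(\phi_i)$. The family is \textbf{admitted} for $\mu$ if the following hold.
\begin{itemize}
\item[(V1)] For $i=1^{(1)}$, the polynomial $\phi_i$ is linear and $\mu_i(\sum a_k\phi_i^k)=\min\{\nu(a_k)+k\gamma_i\}$. Along $B^{(t)}$ the degrees increase strictly and $\mu_i=[\mu_{i-1};\phi_i,\gamma_i]$. For $i=1^{(t+1)}$, the valuation $\mu_i$ is the limit augmented valuation of $(\mu_\alpha)_{\alpha\in A^{(t)}}$ defined by $\phi_i$ and $\gamma_i$.
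\item[(V2)] For $\theta<\alpha$ in $\{n^{(t)}\}\cup A^{(t)}$ we have $\deg\phi_\theta=\deg\phi_\alpha$, $\phi_\theta\not\sim_{\mu_\theta}\phi_\alpha$ and $\mu_\alpha=[\mu_\theta;\phi_\alpha,\gamma_\alpha]$. The $\gamma_\alpha$, $\alpha\in A^{(t)}$, form a convex subset of the common value group of the $\mu_\alpha$ (the family is \textbf{exhaustive}).
\item[(V3)] $\mu_i\le\mu$, with equality on polynomials of degree less than $\deg\phi_i$.
\item[(V4)] For $\theta\in A^{(t)}$, the $\gamma_\alpha$ with $\theta<\alpha\in A^{(t)}$ are exactly the values $\mu(R)$ of the monic polynomials $R$ such that $\deg R=\deg\phi_\theta$ and $\mu_\theta(R)<\mu(R)$.
\end{itemize}
It \textbf{converges} to $\mu$ if for every $f$ there is an $i$ with $\mu_i(f)=\mu(f)$.
\end{deft}

\section{HOS key polynomials: the definition and the basic lemmas.}

The \textbf{truncation} of $\mu$ at a monic non-constant $Q$ is given on $Q$-expansions by $\mu_Q(f)=\min_k\mu(f_kQ^k)$. Thus $\mu_Q\le\mu$, with equality in degrees less than $\deg Q$.

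Consider a well ordered family $(Q_i)_{i\in\Lambda}$ of monic polynomials of non-decreasing degrees, the first being linear. Put $\beta_i=\mu(Q_i)$ and $\nu_i=\mu_{Q_i}$. Let $1=d_1<d_2<\cdots$ be the degrees which occur; the members of one degree form a \textbf{block}. If $\deg Q_i=d_s$, an $i$-\textbf{standard monomial} (not involving $Q_i$) is a product
\[
cR_1^{k_1}\cdots R_{s-1}^{k_{s-1}},\qquad c\in K,\quad 0\le k_t<d_{t+1}/d_t,
\]
where $R_t$ belongs to the block of degree $d_t$, and is its last element if there is one.

\begin{deft}\label{HOSdef}
The family $(Q_i)$ is a \textbf{set of HOS key polynomials} if the following hold for every $i$.
\begin{itemize}
\item[(H1)] Each $f$ with $\deg f<\deg Q_i$ is a sum of $i$-standard monomials of values at least $\mu(f)$.
\item[(H2)] If $i-1$ exists, the $Q_{i-1}$-expansion of $Q_i$ is $Q_{i-1}^m+\sum_{k<m}a_kQ_{i-1}^k$, where $a_k$ is a sum of $(i-1)$-standard monomials of value at least $(m-k)\beta_{i-1}$, and of exactly this value if $m>1$. The terms of value $m\beta_{i-1}$ give the minimal algebraic relation of $\init Q_{i-1}$ over $G_\nu[\init Q_j: j<i-1]$.
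\item[(H3)] If $i$ is a limit index, then $i=l+\omega$, where the $Q_{l+n}$ ($n\ge0$) form a block of degree $d<\deg Q_i$, and $\nu_{l+n}(Q_i)<\beta_i$ for all $n$. If the $\beta_{l+n}$ are bounded above by an element of $\Gamma$, then moreover, for some $i_0=l+n$, the $Q_{i_0}$-expansion of $Q_i$ is \textbf{weakly affine}:
\[
Q_i=Q_{i_0}^m+\sum_kc_kQ_{i_0}^k+c_0,
\]
where $m$ is a power of $p$ and $k$ runs over a set of smaller powers of $p$. In this case there is also a real $\bar\beta$, greater than all the $\beta_{l+n}$, such that $\mu(c_k)=(m-k)\bar\beta$ for these $k$, and $\beta_i\ge m\bar\beta$ if $\beta_i$ is real.
\end{itemize}
The set is \textbf{complete} if every $f\in K[x]$ is a sum of products $c\prod Q_j^{k_j}$, $c\in K$, of values at least $\mu(f)$.
\end{deft}

The sets defined in \cite[\S3]{Ma} satisfy these conditions; at a limit they have $\nu_{l+n}(Q_i)\le m\beta_{l+n}<\beta_i$. We have dropped the normalization $Q_1=x$, $\beta_1>0$, whose effect is to make the $\beta_i$ positive and increasing. Definition \ref{HOSdef} is wider in three further respects. It does not ask for homogeneity when $m=1$, and it admits values which are not real; for these see \S\ref{examples}. Also, (H1) excludes cancellation only among the monomials of least value; Remark \ref{levels} recovers the stricter requirement.

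\begin{deft}
Let $(\rho_j)$ be a non-empty, totally ordered, increasing family of valuations with $\rho_j\le\mu$; it may consist of a single valuation. A polynomial $f$ is \textbf{stable} if $\rho_j(f)=\mu(f)$ for some $j$, hence for all large $j$, and \textbf{unstable} otherwise. A \textbf{least unstable polynomial} is a monic unstable polynomial of the smallest possible degree.
\end{deft}

Products of stable polynomials are stable, and a cofinal subfamily has the same stable polynomials.

\begin{lem}\label{division}
Let $\phi$ be a least unstable polynomial for $(\rho_j)$, and let $f\ne0$.
\begin{enumerate}
\item Let $f=q\phi+r$ be the Euclidean division, and suppose that $\rho_j(r)=\mu(r)$. If $\rho_j(f)=\mu(f)$, then $\mu(f)=\mu(r)<\mu(q\phi)$. Otherwise $f\sim_{\rho_j}q\phi$.
\item If $\rho_j(f_k)=\mu(f_k)$ for all the coefficients of the $\phi$-expansion of $f$, then $\rho_j(f)=\min_k\{\mu(f_k)+k\rho_j(\phi)\}$. Consequently $\rho_j\le\mu_\phi$ for all $j$.
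\item For a single valuation, $\phi$ is a key polynomial and $\mu_\phi$ is the augmented valuation defined by $\phi$ and $\mu(\phi)$. For a family without last element, $\phi$ is a limit key polynomial and $\mu_\phi$ is the corresponding limit augmented valuation.
\end{enumerate}
\end{lem}

\begin{proof}
1. We have $\rho_j(q\phi)<\mu(q\phi)$ unless $q=0$. If $\mu(r)\le\rho_j(q\phi)$, then $\mu(r)<\mu(q\phi)$, so $\mu(f)=\mu(r)\le\rho_j(f)\le\mu(f)$. If $\mu(r)>\rho_j(q\phi)$, then $f\sim_{\rho_j}q\phi$, and $\mu(f)\ge\min\{\mu(q\phi),\mu(r)\}>\rho_j(f)$.

2. In both cases above, $\rho_j(f)=\min\{\rho_j(q\phi),\mu(r)\}$, and the formula follows by induction on $\deg f$. It applies for all large $j$, and the family is increasing, so $\rho_j(f)\le\mu_\phi(f)$ for all $j$.

3. If $f\sim_{\rho_j}h\phi$, then $\mu(f)\ge\min\{\mu(h\phi),\rho_j(f-h\phi)\}>\rho_j(f)$. Together with 1, this shows that $f$ is unstable if and only if $\phi$ $\rho_j$-divides $f$ for all large $j$. Products of stable polynomials and polynomials of degree less than $\deg\phi$ are stable, which gives all the assertions.
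\end{proof}

\begin{lem}\label{trunc}
Let $Q$ be monic linear, or a least unstable polynomial for some family, and put $d=\deg Q$.
\begin{enumerate}
\item $Q$ is irreducible, and $f\mapsto\mu(f\bmod Q)$ is a valuation of the field $K[x]/(Q)$. The values of the non-zero polynomials of degree less than $d$ form a group $\Gamma_d\subset\R$ in which $\Gamma$ has finite index. Their initial forms are the non-zero homogeneous elements of a subalgebra $G_d\subset G_\mu$, and are invertible in it.
\item $\mu_Q$ is a valuation.
\item If $\phi$ is a least unstable polynomial for $\mu_Q$, then its $Q$-expansion is $Q^m+\sum_{k<m}a_kQ^k$, we have $\mu_Q(\phi)=m\mu(Q)$, and the terms of this value give the minimal relation of $\init Q$ over $G_d$.
\item If $R$ is monic of degree $d$, then $\mu_Q(R)=\min\{\mu(Q),\mu(R)\}$. If $\mu(R)>\mu(Q)$, then $R$ is least unstable for $\mu_Q$ and $\mu(Q)=\mu(R-Q)\in\Gamma_d$. If $\mu(R)=\mu(Q)$ and $\mu_R$ is a valuation, then $\mu_R=\mu_Q$.
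\end{enumerate}
\end{lem}

\begin{proof}
Let $a,b\ne0$ have degree less than $d$, and let $ab=qQ+r$ be the Euclidean division. Then $\deg q<d$ and
\begin{equation}\label{product}
\mu(ab)=\mu(r)<\mu(qQ).
\end{equation}
This is trivial if $d=1$, and otherwise follows from Lemma \ref{division}(1), since $ab$ is stable. In particular $r\ne0$ and $\init a\cdot\init b=\init r$. This gives 1, because $K[x]/(Q)$ is a finite extension of $K$.

For $f\ne0$, put $\bar f=\sum(\init f_k)T^k\in G_d[T]$, the sum being over the terms of least value in the $Q$-expansion. Applying (\ref{product}) to the products $f_kg_l$, we see that $\mu_Q(fg)\ge\mu_Q(f)+\mu_Q(g)$, and that the terms of $fg$ of value $\mu_Q(f)+\mu_Q(g)$ are recorded by $\bar f\bar g\ne0$. This proves 2.

We have $\mu_Q(f)<\mu(f)$ if and only if $\bar f(\init Q)=0$. Let $m$ be the least degree of an algebraic relation of $\init Q$ over $G_d$. Such a relation can be taken homogeneous and, by 1, monic. It then equals $\bar R$ for a monic $R$ of degree $md$. Hence $\deg\phi\le md$, while $\deg\bar\phi\ge m$. This proves 3.

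The first two assertions of 4 are read off from the $Q$-expansion $R=Q+(R-Q)$. If $\mu(R)=\mu(Q)$, then the valuation $\mu_Q$ agrees with $\mu$ on $R$ and in degrees less than $d$, so $\mu_Q\ge\mu_R$. The opposite inequality holds by symmetry.
\end{proof}

A well ordered family $(Q_i)$ of monic polynomials is a \textbf{chain} if its first member is linear and every other $Q_i$ is least unstable for $(\nu_j)_{j<i}$. By Lemmas \ref{division}(2) and \ref{trunc}(2), the $\nu_i$ then form an increasing family of valuations. The degrees in a chain do not decrease, and the values increase strictly within a block, by Lemma \ref{trunc}(4).

\begin{lem}\label{chains}
\begin{enumerate}
\item A chain satisfies {\rm(H1)}, with monomials of degree at most $\deg f$. Moreover, $G_\nu[\init Q_j:j<i]=G_d$ for $d=\deg Q_i$.
\item A set of HOS key polynomials is a chain. It is complete if and only if every polynomial is stable for $(\nu_i)$.
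\end{enumerate}
\end{lem}

\begin{proof}
1. We use induction on $s$, where $\deg Q_i=d_s$; the case $s=1$ is trivial. A polynomial $f$ of degree less than $d_s$ satisfies $\nu_j(f)=\mu(f)$ for some $Q_j$ of degree $d_{s-1}$, which we take last in its block when possible. All the terms of the $Q_j$-expansion of $f$ have value at least $\mu(f)$, and the induction hypothesis applies to the coefficients. This proves (H1), and hence $G_d\subset G_\nu[\init Q_j:j<i]$. Conversely, for $j<i$, either $\deg Q_j<d$ or $\init Q_j=\init(Q_j-Q_i)$, so $\init Q_j\in G_d$.

2. In a chain, $\nu_j(Q_k)=\beta_k$ for $k\le j$, since $\nu_k\le\nu_j\le\mu$. So if $f$ is a sum of products of constants and members of a chain, all of value at least $\mu(f)$, then $f$ is stable for this chain. Suppose now that $(Q_j)_{j<i}$ is a chain. By (H1), the polynomials of degree less than $\deg Q_i$ are stable for it, and by (H2) or (H3), $Q_i$ is unstable. Transfinite induction shows that $(Q_i)$ is a chain. The same observation shows that completeness makes every polynomial stable. Conversely, if $\nu_i(f)=\mu(f)$, apply (H1) to the coefficients of the $Q_i$-expansion of $f$.
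\end{proof}

It remains to produce the formula in (H3).

\begin{prop}\label{limit}
Let $Q_0$ be as in Lemma \ref{trunc}, and let $Q_0,Q_1,\dots$ be monic of degree $d$, with strictly increasing values $\beta_n$ and truncations $\nu_n$. Put $\bar\beta=\sup\beta_n\in\R\cup\{\infty\}$. Let $\phi$ be a least unstable polynomial for $(\nu_n)$.

If $\bar\beta=\infty$, then $\mu(\phi)$ is not real. If $\bar\beta<\infty$, then $\deg\phi=md$ with $m$ a power of $p$. In this case, for all large $n$, we have $\nu_n(\phi)=m\beta_n$, and there is a least unstable polynomial with $Q_n$-expansion
\[
P=c_0+\sum_{k\in S}c_kQ_n^k,\qquad c_m=1,\qquad\mu(c_k)=(m-k)\bar\beta\quad(k\in S),
\]
where $S$ is a set of powers of $p$ with largest element $m$.
\end{prop}

\begin{proof}
By Lemma \ref{trunc}(4), $Q_n$ is least unstable for each $\nu_j$ with $j<n$, and all the $\nu_n$ have value group $\Gamma_d\subset\R$. Write $[f]_n$ for the remainder of $f$ modulo $Q_n$. For $n\ge1$, Lemma \ref{division}(2) gives $\nu_0(f)=\min_k\{\mu(f_k)+k\beta_0\}$ on $Q_n$-expansions. Hence
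\begin{equation}\label{gap}
\nu_n(f-[f]_n)\ge\nu_0(f)+\beta_n-\beta_0,
\end{equation}
and also $\nu_n(\phi)\le\nu_0(\phi)+(\beta_n-\beta_0)\deg\phi$.

We will use two remarks on an unstable polynomial $f$. The least value in its $Q_n$-expansion is attained at least twice, so $\nu_n(f)=\nu_n(f-[f]_n)$. And if $\nu_n(f-g)>\sup_j\nu_j(f)$, then $\nu_j(g)=\nu_j(f)<\mu(g)$ for all $j\ge n$, so $g$ is unstable too.

The first remark and (\ref{gap}) give $\mu(\phi)>\nu_0(\phi)+\beta_n-\beta_0$ for all $n$, which settles the case $\bar\beta=\infty$. Assume $\bar\beta<\infty$. Then $\lambda=\sup_n\nu_n(\phi)$ is finite, and we can fix $s$ such that
\begin{equation}\label{choice}
\nu_s(\phi)+\beta_s-\beta_0>\lambda.
\end{equation}

\emph{The estimate.} Write the $Q_s$-expansion of $\phi$ as $L(Q_s)$, with $L(T)=\sum a_jT^j$. Put
\[
L_k(T)=\sum_{j\ge k}\binom jka_jT^{j-k},\qquad D_k=L_k(Q_s).
\]
Thus $D_0=\phi$, while for $k\ge1$ the polynomial $D_k$ has smaller degree and is stable. Put $\eta_k=\mu(D_k)$ for $k\ge1$. From now on $n>s$ is large. Put $b_k=[D_k]_n$. By Lemma \ref{division}(1), applied to $\nu_{n-1}$ and $Q_n$, we have $\mu(b_k)=\eta_k$ for $k\ge1$.

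Let $h=Q_s-Q_n$, so that $\nu_0(h)=\mu(h)=\beta_s$. Taylor's formula reads
\[
D_l=\sum_{k\ge l}\binom klL_k(h)Q_n^{k-l}.
\]
In particular $[L_k(h)]_n=b_k$. Each term of $L_k(h)$ has $\nu_0$-value at least $\nu_s(\phi)-k\beta_s$, so (\ref{gap}) and (\ref{choice}) give $\nu_n(L_k(h)-b_k)>\lambda-k\beta_n$. Therefore
\begin{equation}\label{main}
\nu_n\Bigl(D_l-\sum_{k\ge l}\binom klb_kQ_n^{k-l}\Bigr)>\lambda-l\beta_n\qquad\text{for all }l\ge0.
\end{equation}

\emph{The exponents.} Take $l=0$. By the two remarks, $\sum b_kQ_n^k$ is unstable, has the same $\nu_n$-value as $\phi$, and
\begin{equation}\label{values}
\nu_n(\phi)=\min_{k\ge1}\{\eta_k+k\beta_n\}.
\end{equation}
Letting $n\to\infty$, we get $\lambda=\min_{k\ge1}\{\eta_k+k\bar\beta\}$. Let $S$ be the set of $k\ge1$ which attain this minimum, and put $m=\max S$.

Let $k\in S$ and $0<l<k$. Since $\nu_n(D_l)=\eta_l\ge\lambda-l\bar\beta$, each term of the $Q_n$-expansion in (\ref{main}) has value at least $\lambda-l\bar\beta=\eta_k+(k-l)\bar\beta$. For the term of index $k$ this says that
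\[
\nu\left(\tbinom kl\right)\ge(k-l)(\bar\beta-\beta_n)>0.
\]
So $(1+T)^k=1+T^k$ over the residue field, and $k$ is a power of $p$.

\emph{The polynomial $P$.} As $n$ is large, $\eta_k+k\beta_n>\lambda$ for all $k\ge1$ outside $S$. So $\psi=b_0+\sum_{k\in S}b_kQ_n^k$ satisfies $\nu_n(\phi-\psi)>\lambda$. Choose $u$ of degree less than $d$ with $[ub_m]_n=1$, and define $P$ by $c_k=[ub_k]_n$ for $k\in S\cup\{0\}$. By Lemma \ref{trunc}(1), $\mu(c_k)=\eta_k-\eta_m=(m-k)\bar\beta$ for $k\in S$. Since $\mu(b_kQ_n^k)\ge\nu_n(\phi)\ge\nu_s(\phi)$, the inequalities (\ref{gap}) and (\ref{choice}) give
\[
\nu_n\bigl((ub_k-c_k)Q_n^k\bigr)\ge\mu(u)+\nu_s(\phi)+\beta_n-\beta_0>\mu(u)+\lambda .
\]
Thus $\nu_n(u\phi-P)>\sup_j\nu_j(u\phi)$, and $P$ is unstable. It is monic of degree $md\le d\deg L\le\deg\phi$, so equality holds and $P$ is least unstable. It follows that $L$ is monic of degree $m$. Hence $\eta_m=0$ and $\eta_k\ge(m-k)\bar\beta$ for $1\le k\le m$, and (\ref{values}) gives $\nu_n(\phi)=m\beta_n$.
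\end{proof}

\section{The main results: passing from one notion to the other.}

The four statements below correspond, in order, to Proposition 4.1, Theorem 4.1, Proposition 4.3 and Theorem 4.2 of \cite{Ma}.

\begin{prop}\label{key}
Let $(Q_i)$ be a set of HOS key polynomials. If $i-1$ exists, then $Q_i$ is a Vaqui\'e key polynomial for $\nu_{i-1}$, and $\nu_i=[\nu_{i-1};Q_i,\beta_i]$. If $i$ is a limit index, then $Q_i$ is a limit key polynomial for $(\nu_j)_{j<i}$, and $\nu_i$ is the limit augmented valuation defined by $Q_i$ and $\beta_i$.
\end{prop}

\begin{proof}
Combine Lemmas \ref{chains}(2) and \ref{division}(3).
\end{proof}

Since degrees increase strictly along $B^{(t)}$, repetitions in finite blocks have to be removed before an admitted family can be formed. The proof in \cite{Ma} does the same.

\begin{thm}\label{toV}
Let $(Q_i)$ be a complete set of HOS key polynomials. In each finite block keep only the last element. The remaining truncations $\nu_i$ extend to an admitted family which converges to $\mu$.
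\end{thm}

\begin{proof}
By Lemma \ref{chains}(2), $(Q_i)$ is a chain. So every member of a block other than the first block is least unstable for the truncations of the preceding blocks.

Consider an infinite block $Q_l,Q_{l+1},\dots$ of degree $d$. Let $A$ be the set of values greater than $\beta_l$ taken by monic polynomials of degree $d$. For each $\alpha\in A$ choose such a polynomial $\phi_\alpha$ of value $\alpha$, taking a member of the block when possible, and let $\mu_\alpha$ be the truncation at $\phi_\alpha$. The $\beta_{l+n}$ are cofinal in $A$. Otherwise, by Lemma \ref{trunc}(4), some polynomial of degree $d$ would be unstable for the block. This contradicts completeness if the block is the last one, and the minimality of $\deg Q_{l+\omega}$ if it is not.

Let $Q_l$ play the role of $\phi_{n^{(t)}}$ and $A$ that of $A^{(t)}$. Lemmas \ref{trunc}(4) and \ref{division}(3) give (V4) and the first sentence of (V2), and show that each $\mu_\alpha$ has value group $\Gamma_d$. If $\deg a<d$ and $\beta_l<\mu(a)<\alpha\in A$, then $\mu(a)=\mu(\phi_\alpha+a)\in A$. So $A$ is convex in $\Gamma_d$.

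Now list the last elements of the finite blocks and the first elements of the infinite ones, and cut this list after each infinite block. The pieces are the $B^{(t)}$. The resulting family is increasing by Lemma \ref{division}(2), and (V3) holds for any truncation. In each degree it has the same stable polynomials as the original block. So (V1) follows from Lemma \ref{division}(3), and convergence from Lemma \ref{chains}(2).
\end{proof}

Conversely, let $F=(\mu_i)_{i\in I}$ be an admitted family for $\mu$, with polynomials $\phi_i$ and values $\gamma_i$.

\begin{prop}\label{formulae}
\begin{enumerate}
\item We have $\mu_i=\mu_{\phi_i}$, and for $i\ne1^{(1)}$ the polynomial $\phi_i$ is least unstable for $(\mu_j)_{j<i}$.
\item If $A^{(t)}\ne\emptyset$, it has a cofinal sequence. Every monic $R$ of degree $\deg\phi_{n^{(t)}}$ satisfies $\mu(R)<\gamma_\alpha$ for some $\alpha\in A^{(t)}$. If $1^{(t+1)}$ exists, then $\deg\phi_{1^{(t+1)}}>\deg\phi_{n^{(t)}}$.
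\item Let $i\ne1^{(1)}$; if $i=1^{(t+1)}$, assume that the $\gamma_\alpha$, $\alpha\in A^{(t)}$, are bounded in $\R$. Then for some $i_0<i$ we have
\[
\phi_i=\phi_{i_0}^m+\sum_{k<m}a_k\phi_{i_0}^k,\qquad\gamma_i>m\gamma_{i_0},
\]
where $a_k$ is a sum of standard monomials in earlier $\phi_j$, of values at least $(m-k)\gamma_{i_0}$.
\end{enumerate}
\end{prop}

\begin{proof}
An augmentation, ordinary or limit, raises the value of $\phi_i$ and keeps the (eventual) values of the polynomials of smaller degree. By (V3) the latter are their $\mu$-values. This gives 1.

By Lemma \ref{trunc}(4), the $\gamma_\alpha$ are real and increase strictly, so $A^{(t)}$ has a cofinal sequence. If $\mu(R)>\gamma_\theta$ with $\theta\in A^{(t)}$, then $\mu(R)$ is some $\gamma_\alpha$ by (V4). As $A^{(t)}$ has no last element, the assertion on $R$ follows. It implies that $R$ is stable for $(\mu_\alpha)$, which completes 2.

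In 3, the equality $\mu_{i_0}(\phi_i)=m\gamma_{i_0}$, with leading term $\phi_{i_0}^m$, comes from Proposition \ref{limit} if $i=1^{(t+1)}$. Otherwise it comes from Lemma \ref{trunc}(3), with $i_0=i-1$ for $i\in B^{(t)}$ and $i_0=n^{(t)}$ for $i\in A^{(t)}$. To expand the $a_k$, apply Lemma \ref{chains}(1) to the chain indexed by the $B^{(t)}$ and by cofinal sequences in the $A^{(t)}$.
\end{proof}

\begin{thm}\label{toHOS}
There are well ordered sets $I'\subset I$ and $J\supset I'$, and polynomials $Q'_j$, $j\in J$, with the following properties.
\begin{enumerate}
\item $I'$ is cofinal in $I$ and in $J$.
\item $I'$ contains every $1^{(t)}$.
\item $(Q'_j)_{j\in J}$ is a set of HOS key polynomials.
\item Each $j\in J\setminus I'$ is immediately followed by an element $i$ of $I'$, and $\deg Q'_j=\deg\phi_i$. In particular, at most one element of $J$ lies between two consecutive elements of $I'$.
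\item $Q'_{1^{(1)}}=\phi_{1^{(1)}}$. For every other $i\in I'$ we have $\deg Q'_i=\deg\phi_i$ and, for all large $i_0<i$ in $I'$,
\[
\mu_{i_0}(\phi_i-Q'_i)\ge\mu(\phi_i).
\]
Moreover $\mu(Q'_i)=\mu(\phi_i)$ and $\mu_{Q'_i}=\mu_i$, except possibly when $i$ is the last element of $I$ and $F$ does not converge to $\mu$.
\item If $F$ converges to $\mu$, then $(Q'_j)_{j\in J}$ is complete.
\end{enumerate}
\end{thm}

\begin{proof}
The degrees increase strictly along $\bigcup_tB^{(t)}$, so we may argue by ordinary induction on $b\in\bigcup_tB^{(t)}$. For each $b$ we build one block, of degree $\deg\phi_b$. The induction hypothesis is that the blocks already built form a set of HOS key polynomials, and that the most recent one ends with a polynomial whose truncation is $\mu_{b-1}$ or, if $b=1^{(t+1)}$, with a cofinal sequence of the $\phi_\alpha$, $\alpha\in A^{(t)}$. For $b\ne1^{(1)}$, the polynomial $\phi_b$ is therefore least unstable for the truncations obtained so far.

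\emph{The first element $P$ of the block.} If $b=1^{(1)}$, put $P=\phi_b$.

Suppose that the preceding block has a last element $Q$. Write $\phi_b=Q^m+\sum a_kQ^k$ as in Lemma \ref{trunc}(3), and expand the $a_k$ by Lemma \ref{chains}(1). Let $P$ be obtained by deleting the monomials of value greater than $m\mu(Q)$. Then $P\sim_{\mu_Q}\phi_b$, so $P$ is least unstable for $\mu_Q$ and satisfies (H2).

Suppose that $b=1^{(t+1)}$, and let $d$ be the degree of the preceding block. If the values in that block are unbounded, put $P=\phi_b$. Otherwise take $P$ from Proposition \ref{limit}. If $\mu(P)>\gamma_b$, then $\gamma_b$ is the value of the stable polynomial $P-\phi_b$, so $\gamma_b=\mu(c)$ with $\deg c<d$. In that case replace $P$ by $P+c$. This changes only $c_0$ and makes the value equal to $\gamma_b$. It keeps $P$ unstable, because in the notation of the proposition $\nu_n(P)=m\beta_n=\nu_n(\phi_b)<\gamma_b$ for large $n$. Since $\mu(P)>m\beta_n$ for large $n$, (H3) holds.

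In all cases $P$ extends the chain, and $\mu(P)\le\gamma_b$ whenever $b$ is one of the $1^{(t)}$.

\emph{The rest of the block.} Call $b$ \emph{continued} if $b=n^{(t)}$ with $A^{(t)}\ne\emptyset$.
\begin{itemize}
\item If $\mu(P)<\gamma_b$, give $P$ a new index and follow it by $Q'_b=\phi_b$.
\item If $\mu(P)=\gamma_b$, put $Q'_b=P$. Its truncation is $\mu_b$, by Lemma \ref{trunc}(4).
\item If $\mu(P)>\gamma_b$ and $b$ is continued, give $P$ a new index and leave $b$ out of $I'$.
\item If $\mu(P)>\gamma_b$ and $b$ is not continued, put $Q'_b=P$. Here $\mu_b(P)<\mu(P)$, so no polynomial of greater degree is least unstable for $\mu_b$. Hence $b$ is the last element of $I$, and $F$ does not converge to $\mu$.
\end{itemize}
If $b$ is continued, use Proposition \ref{formulae}(2) to choose a cofinal sequence $\alpha_1<\alpha_2<\cdots$ in $A^{(t)}$ with $\gamma_{\alpha_1}>\mu(P)$, and append the $Q'_{\alpha_n}=\phi_{\alpha_n}$.

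The values increase strictly along the block. So, by Lemma \ref{trunc}(4), we still have a chain. By Lemmas \ref{trunc}(3) and \ref{chains}(1), each step inside the block satisfies (H2) with $m=1$, and (H1) holds. This completes the induction.

Let $J$ be the set of all the indices used, and $I'=I\cap J$. Properties 1--4 hold by construction. For $i\in I'$, the polynomial $Q'_i$ is monic of degree $\deg\phi_i$ and of value at least $\gamma_i$. So $\phi_i-Q'_i$ has value at least $\gamma_i$ and is stable for $(\mu_j)_{j<i}$, which gives 5. Finally, 6 follows from 1, 5 and Lemma \ref{chains}(2).
\end{proof}

\begin{rek}\label{levels}
In \cite{HOS} and \cite{Ma}, the sum in (H1) is asked to have no cancellation in \emph{any} value: the initial forms of the monomials of each given value must have non-zero sum. Nothing above depends on this, but it can be arranged in Theorem \ref{toHOS} at all indices of real value.

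The property passes from a block of degree $d$ with last element $Q$ to the next block, since the powers of $\init Q$ which occur are linearly independent over $G_d$. Consider then an infinite block of degree $d$ with bounded values. The group $\Gamma_d$ is dense in $\R$, and so is each of its finitely many classes modulo $\Gamma$. By (V2) we can let $\gamma_{\alpha_n}$ visit every class infinitely often. For $n\ge2$, insert before $\phi_{\alpha_n}$ a polynomial $R_n=\phi_{\alpha_n}-e_n$, with $e_n\in K$ and $\gamma_{\alpha_{n-1}}<\nu(e_n)<\gamma_{\alpha_n}$. Properties 1--6 are unaffected.

Let $f\ne0$ have degree less than that of the next block, so that $\mu(f)\in\Gamma_d$. Let $g$ be the sum of the monomials of value $\mu(f)$ in (H1), and let $M$ be a standard monomial of degree less than $d$ and value $\mu(f)-\nu(e_n)$. Then $g'=g+MR_n+e_nM$ is a sum of standard monomials of value $\mu(f)$, with $\init g'=\init f$. For large $n$ we have $\mu(f-g')=\mu(f)+\gamma_{\alpha_n}-\nu(e_n)$, which lies in any class we wish. Repeating this, we write $f$ as a sum of such groups, whose increasing values meet every class, plus a remainder of greater value. Expand the remainder by (H1). Each of its monomials $N$ is absorbed into the group of its class by writing $N=(1+c)N-cN$ for a suitable $c\in K$ of negative value.
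\end{rek}

\section{Examples.}\label{examples}

We now justify the corrections announced in the Introduction.

\begin{exam}
Let $i=l+\omega$ be a limit index in a set of HOS key polynomials, and let $l\le j<i$. By Lemma \ref{division}(1), $Q_i\sim_{\nu_j}qQ_{j+1}$, and both factors have degree less than $\deg Q_i$. So $Q_i$ is not an ordinary key polynomial for $\nu_j$.
\end{exam}

\begin{exam}
Let $K=\mathbb F_3(y)$ with the $y$-adic valuation, let $\mu_1$ be the monomial valuation with $\mu_1(x)=1/3$, and put $\phi=x^3-y+yx+yx^2$. Both $\phi$ and $x^3-y$ are key polynomials for $\mu_1$. In the three cases below, the last linear HOS key polynomial is $x-a$ with $\nu(a)\ge1$. The next one is homogeneous in $x-a$, hence is $P=x^3-c$ with $\nu(c-y)\ge2$. Note that $\mu_1(\phi-P)=4/3$.

(a) Take $\mu=[\mu_1;\phi,2]$ and $F=(\mu_1,\mu)$. Then $\mu(P)=4/3$. A homogeneous step adds to $P$ a constant multiple of $x-a$. The result has no term in $x^2$, so its value is at most $5/3<\mu(\phi)$. If steps with $m=1$ had to be homogeneous, two polynomials would have to be inserted, and property 4 would fail.

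(b) Take $\mu=[\mu_1;\phi,4/3]$ and $F=(\mu_1,\mu)$. Then $\mu_P=\mu$, so $P$ is the last HOS key polynomial, and $\mu_1(\phi-P)=\mu(\phi)$. The inequality in property 5 cannot be strict.

(c) Take $\mu=[\mu_1;x^3-y,2]$ and $F=(\mu_1,[\mu_1;\phi,4/3])$. This family is admitted for $\mu$, but $\mu(P)\ge2>\mu(\phi)$. The exception in property 5 is therefore needed.
\end{exam}

\begin{exam}
Let $K=\mathbb Q(y)$ with the $y$-adic valuation, and $\phi=x^2-1-y$. For $g$ prime to $\phi$, put $\mu(\phi^kg)=\bigl(k,\operatorname{ord}_yg(\sqrt{1+y})\bigr)$, with the lexicographic order. The values of the monic linear polynomials are unbounded in $\Gamma$, and $\phi$ is unstable for their truncations. So a complete set of key polynomials has a limit element of degree greater than $1$. Since $p=1$, it is not weakly affine. By Proposition \ref{limit}, this cannot happen when $\mu$ has rank one.
\end{exam}

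\end{document}
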